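# Long-Range Majority Voting on the Line is Ergodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the one-dimensional voting model, each cell repeatedly adopts the majority state of the $2r+1$ cells around it, and then errs with probability $\varepsilon$. It has long been expected that this cannot store a bit indefinitely. Gray established this for $r=1$ and small $\varepsilon$. Here we prove that for every $\varepsilon\in(0,\frac12)$ the model is exponentially ergodic for all sufficiently large $r$. The result is uniform as $\varepsilon$ approaches $\frac12$, outside a window of width $O(\sqrt{\log r/r})$. The proof rests on a comparison between two large deviation rates: that at which new domains are born, and that at which a domain wall ceases to move as a martingale.

## 1 Introduction

The voting model of Vasilyev, Petrovskaya and Pyatetskii-Shapiro [12] is one of the oldest schemes for storing information in a noisy medium. A bit is written into every cell of an infinite line, and errors are corrected by local majority votes. The scheme fails if the process is *ergodic*, meaning that its law converges to a limit which does not depend on the initial configuration.

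The positive rates conjecture asserted that every noisy local rule in one dimension fails in this way. Gács [3, 4] refuted it with an elaborate hierarchical construction, so any proof of ergodicity must use particular features of the rule. Gray gave such proofs for attractive nearest-neighbour systems in continuous time [5], and for the discrete-time majority of three under small noise [6]. A variant of the voting model with thermal noise is reversible, and can be analysed by transfer matrices [9]. This is not so for the original model, and the ergodicity of noisy one-dimensional majority automata is among the open problems of Marcovici, Sablik and Taati [10]. For neighbourhoods of more than three cells, we know of no earlier proof outside the high-noise regime.

The natural response to a high error rate is to take more votes. We shall show that this never succeeds, whatever the error rate.

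The model runs as follows. Fix $r\ge1$ and $\varepsilon\in(0,\frac12)$. The *window* of a site $x\in\mathbb Z$ is $[x-r,x+r]$. At each time $t$, every site independently receives a *mark*, which is $+$ with probability $\varepsilon$, is $-$ with probability $\varepsilon$, and is otherwise blank. Given a configuration $\sigma\in\{\pm1\}^{\mathbb Z}$, the *noisy spin* at $x$ is the mark if this is not blank, and is $\sigma(x)$ otherwise. The *tally* of $x$ is the sum of the noisy spins in its window. We define $\Phi_t\sigma(x)$ to be the sign of the tally, and put $\sigma_{t+1}=\Phi_t\sigma_t$. This is the voting model observed just after each vote.

The maps $\Phi_t$ are monotone. Hence every trajectory lies between the trajectories $\sigma_t^-$ and $\sigma_t^+$ which start from the two constant configurations. Ergodicity follows once these agree at the origin with probability tending to $1$. Throughout, we write
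$$\eta:=\big(4\varepsilon(1-\varepsilon)\big)^{r/2}.$$

**Theorem 1.1.** *For every $\varepsilon_0>0$ there are $K$ and $C$ with the following property. If $r\ge2$, $\varepsilon_0\le\varepsilon<\frac12$ and $(1-2\varepsilon)^2r\ge K\log r$, then the model is ergodic, and*
$$\mathbf P\big(\sigma^+_t(0)\ne\sigma^-_t(0)\big)\le Ce^{-\eta^3t}\qquad\text{for all }t.$$

**Corollary 1.2.** *For every $\varepsilon\in(0,\frac12)$, the model is ergodic for all sufficiently large $r$.*

The standard high-noise argument, recalled in Appendix A, deals with $\varepsilon$ very close to $\frac12$:

**Proposition 1.3.** *There is an absolute constant $c>0$ such that the model is ergodic whenever $(1-2\varepsilon)^2r\le c$.*

We do not settle every pair $(r,\varepsilon)$. The required value of $r$ depends on $\varepsilon_0$, and for large $r$ a narrow window remains:

**Open Question 1.4.** *Is the model ergodic when $c<(1-2\varepsilon)^2r<K\log r$?*

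### 1.1 Interpreting the exponents

The overall picture is that of Gray. Walls between long domains perform unbiased random walks. From time to time the noise creates a new domain, whose colour owes nothing to the initial configuration, and such domains gradually overwrite the line.

The difficulty is that we must wait exponentially long for this, and meanwhile walls misbehave. They become wide and ragged, and may break into several pieces. Three exponents govern the outcome.

- The noise alone reverses a unanimous vote with probability at most $\eta^2$. Most such events leave no trace.
- New domains overwrite the line at a rate $\alpha$ which is at least about $\eta^{8/3}$. A wall therefore has to be followed for about $1/\alpha$ steps, during which it travels a distance of about $\alpha^{-1/2}$.
- A wall departs from martingale behaviour at a rate of at most about $\eta^{3/2}$.

The accumulated error $\eta^{3/2}/\alpha$ is negligible beside the distance travelled, because $\frac32>\frac12\cdot\frac83$. We may therefore afford to resolve every irregularity pessimistically, by passing to upper and lower bounding processes.

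Bounding processes of this general kind are familiar from the envelope automata of Bušić, Mairesse and Marcovici [2]. Comparing the exponential rates of two rare local events is the device by which long-range threshold models are analysed in Durrett and Steif [11] and Barmpalias, Elwes and Lewis-Pye [1]. In those papers the rare events lie in the initial configuration, whereas here they are produced by the noise.

### 1.2 Conventions

Put $\lambda:=1-2\varepsilon=\tanh\theta$, so that the noisy spin at $x$ has mean $\lambda\sigma(x)$. Define
$$f(x):=\log\cosh x,\qquad I:=f(\theta),\qquad n:=\lambda^2r.$$
Then $\eta=e^{-Ir}$ and $n/2\le Ir\le Cn$. Here and below, $c$ and $C$ denote positive constants depending only on $\varepsilon_0$.

We shall choose a small $\kappa>0$ depending on $\varepsilon_0$, and then choose $K$ large depending on $\kappa$. In particular $r$ is large. We write $x\lesssim y$ to mean $x\le r^Ce^{C\kappa n}y$, and set
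$$Q:=e^{\sqrt\kappa\, n},\qquad s:=2\lceil Q^{10}\rceil,\qquad R:=10rs.$$
The order of choices guarantees two things. Each factor hidden by $\lesssim$ is at most $Q^{1/100}$. Each fixed power of $Q$ (and so of $s$ or $R$) which we meet is smaller than $\eta^{-1/100}$, and is negligible beside $e^{cn}$.

## 2 Bursts and Steering: the basic estimates

The *signal* $m(x)$ is the sum of $\sigma$ over the window of $x$, so the tally has mean $\lambda m(x)$. A step is *$\delta$-gentle* at $x$ if the tally is within $\delta\lambda r$ of its mean. By Hoeffding's inequality [8], this fails with probability at most $2e^{-\delta^2n/6}$.

We say that $x$ is a *$+$ burst* at time $t$ if at least $r+1$ marks in its window are $+$. We define $-$ bursts similarly.

The *quiet step* $\Psi_t$ acts as $\Phi_t$ does, except that a site whose window is monochrome keeps its colour. It is monotone, and agrees with $\Phi_t$ at every site which is not a burst.

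Put $J:=f(\theta)-f(\theta/3)$ and $\zeta:=e^{-3rJ}$. The proofs of the next two lemmas are deferred to Appendix A.

**Lemma 2.1.**

1. *Let $Y$ be a sum of $k$ independent $\pm1$ variables, each of mean $\lambda$ or $-\lambda$, with $\mathbf EY=-\lambda h\le0$. Then $\mathbf P(Y\ge0)\le e^{-Ih^2/k}$.*
2. *We have $J\le\frac89I$, and so $\zeta\ge\eta^{8/3}$.*
3. *For $0\le d\le2r$, the sites $0$ and $d$ are both $+$ bursts with probability at most $e^{-(2r+1+d)J}$.*
4. *The sites $0,\dots,r$ are all $+$ bursts with probability $\gtrsim\zeta$.*

By part 1, a burst of given colour at a given site has probability at most $\eta^2$. Two given bursts have joint probability at most $\eta^4$ if they occur at different times or more than $2r$ apart, by independence. The same bound holds if they have opposite colours, by Harris' inequality [7].

**Lemma 2.2.** *Fix a configuration and an interval of at most $200r$ sites. With probability at least $c\,e^{-C\kappa^2n}$, every site $x$ of the interval with $m(x)\ge-\kappa r$ is $+$ after the next quiet step. The same holds with the colours exchanged.*

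We call this event *steering* the interval towards $+$. Steering for $C/\kappa$ consecutive steps has probability $\gtrsim1$.

## 3 Walls and Slips: the exponent 3/2

A *wall* is a configuration which is $+$ on $(-\infty,z]$ and $-$ on $(z+a,\infty)$, where $a\le r$ is as small as possible. The interval $(z,z+a]$ is its *margin*, and $a$ is its *width*. Its *centre* $p$ is $z$ plus the number of $+$ sites in the margin. Mirror images are treated in the same way.

A quiet step produces a configuration of the same form, whose width $a'$ may exceed $r$. Its centre is $p+\Delta$, where $|\Delta|\le2r$.

Call a site *covered* if its window contains the whole margin. Every other site lies to the left or to the right of the covered sites. We say that the wall *slips* if an uncovered site on the left becomes $-$, or an uncovered site on the right becomes $+$, or $a'>r$. Define
$$q(a):=\eta^{2(1-a/r)^2}.$$

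**Lemma 3.1.**

1. *$\mathbf P(\text{slip})\lesssim q(a)$ and $|\mathbf E\Delta|\lesssim q(a)$.*
2. *$\mathbf E[q(a');\ \text{no slip}]\lesssim\eta^{3/2}$.*
3. *There are numbers $\pi_1,\dots,\pi_r\ge0$, independent of the wall, with $\pi_1\ge1/(2r+1)$ and the following property. If $x\ge p+r+1$, and $\chi_x$ is the indicator that the mark at $x$ is $+$, then*
$$\operatorname{Cov}(\Delta,\chi_x)=\varepsilon(1-\varepsilon)\sum_{j=x-p-r}^{r}\pi_j+O\big(r^2q(a)\big).$$

*Proof.* Let $\sigma_*$ be the wall of width $0$ with the same centre, and use stars for the quantities attached to it. Inside the margin, $\sigma_*$ is a rearrangement of $\sigma$. We may therefore couple the two steps so that the noisy spins inside the margin are rearrangements of each other, and the marks outside it are the same. Every covered site then has the same tally in both.

The window of an uncovered site contains fewer than $a$ sites of the colour opposite to its side, in either configuration. So its signal has the correct sign, and has size at least $2(r-a)+1$. By Lemma 2.1(1) it receives the wrong colour with probability at most $q(a)$. At most $2r$ uncovered sites have windows which are not monochrome. Hence the two outcomes agree except with probability $4rq(a)$. Furthermore, if no uncovered site is wrong in the outcome for $\sigma$, then $a'\le a'_*$.

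We now examine $\sigma_*$. Symmetry gives $\mathbf E\Delta_*=0$. Suppose that $y$ becomes $-$ and $y+d$ becomes $+$, where $d>0$. Then $y+r>p\ge y+d-r$, so the $d$ sites which enter the window between $y$ and $y+d$ are all $-$, and the $d$ which leave it are all $+$. Since the tally has increased, Lemma 2.1(1) bounds the probability by $e^{-2dI}$. Summing over $y$ and $d$,
$$\mathbf P(a'_*\ge k)\lesssim\eta^{2k/r}.$$
Taking $k=r+1$ and noting that $q(a)\ge\eta^2$ gives part 1. Part 2 follows because $2x+2(1-x)^2\ge\frac32$ for all $x$.

For part 3, let $\pi_j$ be the probability, under $\sigma_*$, that the noisy spins in the window of $p+j$ sum to zero when one $-$ site is left out. The noisy spin at $x$ can affect just the sites $p+j$ with $x-p-r\le j\le r$. So the formula is exact for $\Delta_*$, and the coupling supplies the error term. Finally, $\pi_1$ is the probability that two independent $b(r,\varepsilon)$ variables are equal, which is at least $1/(2r+1)$. ∎

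Thus a wide margin can bias the next step, but it is correspondingly unlikely to have been created.

## 4 Envelopes: paying for irregularities

In this section we work on a ring of $L$ sites, up to a fixed time horizon. A *run* is a maximal monochrome interval, and it is *long* if it has at least $10r$ sites. We write $M(\sigma)$ for the number of $+$ sites.

The *blocks* of a configuration $U$ are the maximal intervals which meet no long $-$ run. An *end* is a place where a block meets a long $-$ run. The end is *free* if the block and the run each have at least $20r$ sites.

**Definition 4.1.** An *upper envelope* starts from a configuration $U_0$ which is $+$ on all its blocks. We obtain $U_{t+1}$ from $U_t$ in three stages.

1. Apply $\Psi_t$.
2. Make any number of *interventions*, chosen using the marks up to time $t$. These are of two kinds.
   - A *reset* makes an interval of at most $3R$ sites $+$. It has *weight* $R$.
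   - An *insertion* gives one colour to a set $E$ of diameter less than $R$. Within distance $R$ of $E$, the configuration $U_t$ must be constant and there must be no other intervention. We call $E$ *tidy* if every site missing from $E$ between its extreme points is within $2r$ of one of them. The weight is $0$ if $E$ is empty, $1$ if it is non-empty and tidy, and $R$ otherwise.
3. Change to $+$ every $-$ site which is not in a long $-$ run. We spare only the new margins of those free ends which did not slip and are more than $20r$ from every reset.

By induction, each block is $+$ throughout, apart from margins at its ends. A block with a non-empty margin also contains a long $+$ run. Near a free end, $U_t$ looks like a wall for $15r$ sites on each side of the margin. So Section 3 applies to each free end (giving meaning to stage 3), and different free ends use disjoint sets of marks.

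A *lower envelope* $D_t$ is defined by exchanging the colours. In an *envelope pair* we have $D_0\le U_0$, and the two envelopes undergo the same insertions and are reset on the same intervals. Then $D_t\le U_t$ for all $t$.

Let $\mu_t^U$ be the sum, over the free ends of $U_t$, of the change in $M$ caused by stage 1 at that end, minus its conditional expectation. Let $\iota_t^U$ be the change in $M$ caused by insertions. Define $e^U_t$ by
$$M(U_{t+1})=M(U_t)+\mu^U_t+\iota^U_t+e^U_t,$$
and do the same for $D$. The $\mu_t$ are martingale differences.

Let $N_t$ be the total number of ends in $U_t$ and $D_t$. The *charge* $\gamma_t$ is the sum, over both envelopes, of three terms: the weights of the interventions at step $t$, the number of ends which are not free, and $q(a)$ for each free end of width $a$. Summing up to the horizon, put
$$\Gamma:=\mathbf E\sum_t\gamma_t,\qquad A:=\mathbf E\sum_tN_t,$$
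and let $\Omega$ be the expected total weight of the interventions.

**Lemma 4.2.**

1. *Both $\mathbf E\sum_t(|e^U_t|+|e^D_t|)$ and the expected number of slips are $\lesssim\Gamma$.*
2. *$\Gamma\lesssim N_0+\Omega+\eta^{3/2}A$.*
3. *$A\lesssim L^2+L\big(\Gamma+\mathbf E\sum_t(|\iota^U_t|+|\iota_t^D|)\big)$.*

*Proof.* We treat $U$, the argument for $D$ being symmetric.

*Part 1.* Stage 1 acts only near ends. An end which is not free, or which slips, is responsible for $O(r)$ changed sites. An intervention of weight $w$ is responsible for $O(rw)$ changed sites beyond those counted in $\iota^U_t$. The remaining contribution to $e_t^U$ is the sum of the conditional means at the free ends. Lemma 3.1(1) now gives the result.

*Part 2.* A non-empty margin only ever comes from a free end which did not slip. So by Lemma 3.1(2) the terms $q(a)$ contribute $\lesssim\eta^{3/2}A$ to $\Gamma$. It remains to count the ends which are not free.

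The *core* of a long $-$ run is obtained by removing $r$ sites from each side, and it survives stage 1. So does the corresponding part of the $+$ run inside a block. The intervals left between these surviving parts have at most $4r$ sites. Hence every long $-$ run after stage 1 contains an old core.

Say that a *loss* occurs if a core fails to lie in a long run after stage 1, or if two consecutive cores are joined. Stage 1 creates no ends, and each loss removes two. An intervention of weight $w$ creates $O(w)$ ends. So the expected number of losses is at most $C(N_0+\Omega)$.

Call a block or a long $-$ run *narrow* if it has fewer than $20r$ sites. We claim that, given the past, any narrow block is followed with probability $\gtrsim1$ by a loss or a reset within distance $100r$ and within $j:=\lceil200/\kappa\rceil$ steps.

To see this, steer the surrounding $200r$ sites towards $-$ for $j$ steps, and suppose that no such loss or reset occurs. Then the block remains flanked by long $-$ runs, and no insertion can be made near it. Any site up to $\kappa r/4$ inside the block, or just outside it, has signal at most $\kappa r$. So the block contracts by at least $\kappa r/5$ at each step, and vanishes within $j$ steps. This is a loss, which proves the claim.

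The same claim holds for a narrow run whose two neighbouring blocks are not narrow. Here we steer towards $+$. The flanking $+$ sites then persist, while the interval spanned by the $-$ sites between them contracts until the run is no longer long.

Now sum over all narrow blocks and runs at all times, continuing the envelope for $j$ steps past the horizon without interventions. Each loss is counted $O(j)$ times, and each reset $O(jR)$ times. Every end which is not free belongs to a narrow block or run, and every narrow run is either covered by the second claim or adjacent to a narrow block. So the expected number of such ends, summed over time, is $\lesssim N_0+\Omega$.

*Part 3.* By Lemma 3.1(3) with $x=p+r+1$, a free end with $q(a)\le r^{-5}$ has $\operatorname{Var}\Delta\ge c/r^2$. Free ends move independently, and the other ends number at most $r^5\gamma_t$. Hence
$$A\lesssim\Gamma+\sum_t\mathbf E\big[(\mu_t^U)^2+(\mu^D_t)^2\big].$$
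Also $|M(U_t)+\mu^U_t|\le CL$, so
$$\mathbf E(\mu_t^U)^2=\mathbf E\big(M(U_t)+\mu^U_t\big)^2-\mathbf EM(U_t)^2\le\mathbf EM(U_{t+1})^2-\mathbf EM(U_t)^2+CL\,\mathbf E\big(|\iota^U_t|+|e^U_t|\big).$$
Summing over $t$ completes the proof. ∎

The *gap* of an envelope pair is $X_t:=M(U_t)-M(D_t)$. An insertion cannot increase it. Writing $\mu_t:=\mu^U_t-\mu^D_t$ and $e_t:=|e^U_t|+|e^D_t|$, we therefore have
$$X_{t+1}\le X_t+\mu_t+e_t.\tag{1}$$
We next show that a small gap is likely to close completely.

**Lemma 4.3.** *Suppose that $t_0+t_1$ is within the horizon and $1\le\sqrt{t_1}\le L$. Then*
$$\mathbf P\big(X_t>0\text{ for all }t\in[t_0,t_0+t_1]\big)\lesssim\frac{\mathbf EX_{t_0}+\Gamma}{\sqrt{t_1}}.$$

*Proof.* Call a time *calm* if every end of both envelopes is free and has $q(a)\le r^{-5}$. The expected number of other times is $\lesssim\Gamma$.

Consider a calm time with $0<X_t<L$. Some end of one envelope is not matched by an end of the other with the same centre and orientation. By symmetry, suppose that it belongs to $U_t$, has $+$ on its left, and has centre $p$. Put $x=p+r+1$.

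No other end of $U_t$ is affected by the mark at $x$. Since $D_t\le U_t$, an end of $D_t$ which is affected must have the same orientation, and must have centre $p'\le p$. As the end of $U_t$ is unmatched, $p'<p$. By Lemma 3.1(3), the term $\pi_1$ then occurs for $U$ but not for $D$, so $\operatorname{Cov}(\mu_t,\chi_x)\ge c/r$. Since $\mu_t$ has conditional mean zero, its positive part has conditional mean at least $c/r$.

Let $u=\sqrt{t_1}$. Define the concave, increasing, $1$-Lipschitz function $F$ to be $x$ for $x\le0$, to be $x-x^2/(2u)$ on $[0,u]$, and to be $u/2$ thereafter. For $0\le x\le u/2$,
$$F(x+y)\le F(x)+F'(x)y-\psi(y_+),$$
where $\psi$ is the convex function which equals $y^2/(2u)$ up to $u/2$ and is linear afterwards. By Jensen's inequality, the conditional mean of $\psi((\mu_t)_+)$ is at least $c/(r^2u)$ at the calm times just considered.

Let $\tau$ be the first time from $t_0$ at which $X=0$ or $X\ge u/2$, truncated at $t_0+t_1$. Summing (1) gives
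$$\mathbf EF(X_\tau)+\frac{c}{r^2u}\,\mathbf E\big[\text{number of calm times in }[t_0,\tau)\big]\lesssim\mathbf EX_{t_0}+\Gamma .$$
The first term bounds the probability that $X_\tau\ge u/2$. The second, together with the bound on times which are not calm, bounds the probability that $\tau=t_0+t_1$. ∎

## 5 Seeds and Excursions: the exponent 8/3

We return to the line, and identify a finite set with the configuration which is $+$ exactly on that set.

A site $y$ is a *$+$ seed* at time $t$ if it is a $+$ burst and there is no $+$ burst in $[y-2r,y-1]$. Its *excursion* is defined by letting $E_1$ be the set of $+$ bursts in $[y,y+2r]$, and putting $E_{k+1}=\Psi_{t+k}E_k$. Seeds and excursions of the other colour are defined symmetrically. For a fixed site and time, let
$$\alpha:=\mathbf E\big[\,|E_s|\ ;\ y\text{ is a }+\text{ seed}\big].$$
Clearly $\alpha\le R\eta^2$.

We need to know that the excursions which survive are large and tidy, so that the work they do outweighs the cost of inserting them.

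**Proposition 5.1.** *We have $\alpha\gtrsim\eta^{8/3}$, and*
$$\mathbf P(\text{seed},\ E_s\neq\emptyset)+R\,\mathbf P(\text{seed},\ E_s\text{ not tidy})\lesssim\alpha/\sqrt s .$$

A set is *small* if its diameter is at most $2r$. It is *solid* if it is not small, and every missing site between its extreme points is within $r/10$ of one of them. Sets of both kinds are tidy. A set is *viable* if its signal is at least $-\kappa r$ at $r+1$ consecutive sites.

In the following deterministic lemma, proved in Appendix A, a step is called gentle if it is gentle at every site whose window meets the set.

**Lemma 5.2.**

1. *A small set which is not viable has at most $(3r+1)/2$ elements.*
2. *If a small set is not viable, a $\frac\kappa2$-gentle quiet step takes it to a small set. If that is again not viable, a second such step takes it to the empty set.*
3. *A $\frac1{100}$-gentle quiet step takes a small or solid set to a small or solid set.*

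*Proof of Proposition 5.1.* Let $V$ be the event that $y$ is a seed and that, for some $k\le s/2$, the sets $E_1,\dots,E_k$ are small and $E_k$ is viable. Put $v=\mathbf P(V)$. Let $B$ be the event that $y$ is a seed, $V$ fails, and $E_s\ne\emptyset$.

*Step 1: $v\gtrsim\zeta$.* By Lemma 2.1(4), the sites $0,\dots,r$ are all $+$ bursts with probability $\gtrsim\zeta$. The probability of two $+$ bursts more than $2r$ apart in $[-4r,4r]$ is $\lesssim\eta^4$, which is negligible in comparison. Otherwise the leftmost such burst is a seed whose set $E_1$ contains $[0,r]$, and so is viable. There are $O(r)$ possible positions for this seed.

*Step 2: $\mathbf P(B)\lesssim\zeta\eta^{3/20}$.* By Lemma 5.2(2), the excursion can remain small, non-empty and not viable only if at least one of every two consecutive steps fails to be $\frac\kappa2$-gentle. The probability that this continues for $C/\kappa^2$ steps is at most $\eta^{10}$. So we need only bound the probability that, within this many steps, a small non-viable set is followed by a set which is not small.

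Such a step requires two disjoint windows to have positive tallies. By Lemma 5.2(1), their signals sum to at most $-(r+1)$. Lemma 2.1(1) with $k=4r+2$ shows that the step has conditional probability $\lesssim\eta^{1/4}$. If the set has at most $r$ elements, the same argument gives $\lesssim\eta$.

Let $d$ be the diameter of $E_1$. By Lemma 2.1(3), a seed with $d\ge r$ has probability $\lesssim\zeta$. For a given $d<r$, write $x=1-(d+1)/r$. The probability of the seed is then at most $\zeta\eta^{-8x/9}$, and by Lemma 2.1(1) the conditional probability that $E_2\ne\emptyset$ is $\lesssim\eta^{2x^2}$. Since $2x^2-\frac89x\ge-\frac8{81}$,
$$\mathbf P(\text{seed},\ E_2\ne\emptyset)\lesssim\zeta\eta^{-1/10}.$$

An offending step which starts from $E_2$ or later thus has probability $\lesssim\zeta\eta^{1/4-1/10}$. One which starts from $E_1$ has probability $\lesssim\zeta\eta^{1/4}+\eta^2\cdot\eta$. As $\eta^3\le\zeta\eta^{1/3}$, the claim follows.

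*Step 3: $\alpha\gtrsim v$.* Starting from a viable set, steer towards $+$. The first step creates $r+1$ consecutive $+$ sites, and each further step lengthens them by at least $\kappa r/5$. So with probability $\gtrsim1$ the excursion contains an interval of $60r$ sites after $C/\kappa$ steps.

By monotonicity it suffices to follow that interval alone. Stop it when one of its two walls slips or its diameter falls below $20r$. By Lemma 3.1, over $s$ steps both the total expected drift of its size and the probability of a slip are $\lesssim s\eta^{3/2}$. The size never exceeds $R$. Optional stopping now shows that the expected size, at any time up to $s$ and on the event that we have not stopped, is at least $39r$. With Step 1 this gives $\alpha\gtrsim v\gtrsim\zeta\ge\eta^{8/3}$.

*Step 4: survival and tidiness.* A small set lies in an interval of $2r+1$ sites. On a large ring, let $U_0$ be that interval, let $D_0\equiv-$, and make no interventions. Over $s$ steps we have $A\le2s$, so $\Gamma\lesssim1$ by Lemma 4.2(2). By Lemma 4.3, a small set survives $s/2$ quiet steps with probability $\lesssim1/\sqrt s$. Hence
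$$\mathbf P(\text{seed},\ E_s\neq\emptyset)\lesssim \mathbf P(B)+v/\sqrt s.$$
By Lemma 5.2(3), once $V$ has occurred the excursion stays tidy unless some step fails to be $\frac1{100}$-gentle. Hence
$$\mathbf P(\text{seed},\ E_s\text{ not tidy})\le\mathbf P(B)+v\cdot CsRe^{-cn}.$$
Steps 1–3 and our conventions on powers of $Q$ complete the proof. ∎

## 6 Total Amnesia: the process on a ring

We now set
$$T:=\lceil Q^2/\alpha\rceil,\qquad L:=4\lceil Q\sqrt T\rceil,$$
and work on the ring of $L$ sites with horizon $4T$.

To make an envelope pair bound the true process, we must account for the bursts. We do so by keeping a list of *pending* excursions. Each is *based* at its seed, and evolves as in Section 5. The rules at step $t$ are as follows.

- A seed $y$ is *accepted*, and its excursion becomes pending, if three conditions hold on $[y-10R,y+10R]$. Both $U_t$ and $D_t$ are constant there; no pending excursion is based there; and all bursts there at time $t$ have the colour of the seed and lie in $[y,y+2r]$.
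- Every burst $x$ which does not belong in this way to an accepted seed is an *alarm*. We reset the sites within distance $R$ of $x$. We also cancel each pending excursion based within $10R$ of $x$ (there are at most two), and reset the sites within $R$ of its base.
- A pending excursion which reaches age $s$ without being cancelled is removed from the list, and $E_s$ is inserted with its own colour.

Apart from interventions, changes of colour spread by at most $r$ sites per step. So while an excursion is pending, both envelopes remain constant within $8R$ of its base. In particular, the insertions are of the kind allowed by Definition 4.1.

Let $\hat U_t$ and $\hat D_t$ be the envelopes with all the pending excursions written in.

**Lemma 6.1.** *We have $\hat U_{t+1}\ge\Phi_t\hat U_t$ and $\hat D_{t+1}\le\Phi_t\hat D_t$. Moreover $\hat U_t(x)=\hat D_t(x)$ wherever $U_t(x)=D_t(x)$.*

*Proof.* Each pending excursion lies in a constant background. So applying $\Psi_t$ to $\hat U_t$ is the same as applying it separately to $U_t$ and to the excursions. The maps $\Phi_t$ and $\Psi_t$ differ only at bursts. An accepted seed reproduces the effect of its bursts exactly, while alarms and cancelled excursions are covered by resets. Stage 3 only adds $+$ sites. The argument for $\hat D$ is symmetric, and the final statement holds because the same excursions are written into both envelopes. ∎

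**Lemma 6.2.** *If $N_0\le2$, then $\Gamma\lesssim\sqrt T/Q^2$ and $A\lesssim Q^4T$.*

*Proof.* Suppose that $x$ is an alarm. Then within distance $12R$ of $x$ there is one of the following: an end; a burst from the previous $s$ steps; or a pair of simultaneous bursts which have opposite colours or are more than $2r$ apart. So the expected number of alarms is at most $R^C(\eta^2A+\eta^4LT)$.

By Proposition 5.1, the expected weight of the insertions is $\lesssim\alpha LT/\sqrt s\lesssim\sqrt T/Q^2$. Their expected total size is at most $8\alpha LT\lesssim Q^2L$. Lemma 4.2 therefore gives
$$\Gamma\lesssim1+\sqrt T/Q^2+R^C\big(\eta^{3/2}A+\eta^4LT\big),\qquad A\lesssim Q^2L^2+L\Gamma.$$

This is where the exponents are compared. Since $\alpha\gtrsim\eta^{8/3}$,
$$\eta^{3/2}L\lesssim Q^2\eta^{1/6}\qquad\text{and}\qquad\eta^4T\lesssim Q^2\eta^{4/3}.$$
Both are small enough to absorb any fixed power of $Q$. Also $\sqrt T\ge\eta^{-1}R^{-1/2}$ exceeds any such power. Substituting the bound for $A$ into that for $\Gamma$ gives both claims. ∎

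**Proposition 6.3.** *With probability at least $1-Q^{-1/2}$, all trajectories on the ring coincide from time $2T$ onwards.*

*Proof.* Take $U_0\equiv+$ and $D_0\equiv-$. By Lemma 6.1, every trajectory lies between $\hat D_t$ and $\hat U_t$. So it suffices to show that $X_t=0$ for some $t\le2T$.

Call a site *deep* at time $t$ if $U_t=+$ and $D_t=-$ everywhere within distance $10R$ of it. There are at least $X_t-CRN_t$ deep sites. An excursion of either colour seeded at a deep site reduces the gap by $|E_s|$ when it is inserted. Given the past, the mean of this quantity over both colours is $2\alpha$ per site.

The insertion fails to take place only if the seed is an alarm or its excursion is cancelled. The reduction forgone is then at most $R$, and is accounted for by the weight of the resets. Since the gap starts at $L$ and is never negative,
$$\alpha\sum_{t<T}\mathbf EX_t\lesssim L+\Gamma+\alpha RA.$$
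By Lemma 6.2 there is therefore some $t_0<T$ with $\mathbf EX_{t_0}\lesssim\sqrt T/Q$. Lemma 4.3, with $t_1=T$, shows that the gap fails to close by time $2T$ with probability $\lesssim1/Q$. ∎

## 7 Closing the Seam: from the ring to the line

Identify the ring with $[-L/2,L/2)\subset\mathbb Z$, using the same marks on both. The *seam* is the place where the two ends of this interval are joined. We show that its influence does not reach the middle in the time available.

**Proposition 7.1.** *There is an event, determined by the marks in $[-L/2,L/2)\times[0,4T)$ and of probability at least $1-Q^{-1/3}$, on which the following holds. The trajectories on the line and on the ring which start from all $+$ agree on $[-L/4,L/4]$ up to time $4T$. The same is true with $-$ in place of $+$.*

*Proof.* Let $\ell=\lceil\sqrt{QT}\rceil$. Take $U_0\equiv+$, and let $D_0$ be $-$ within distance $\ell$ of the seam and $+$ elsewhere. Let $\Sigma_t$ be the maximal interval containing the seam which meets no long $-$ run of $U_t$ and no long $+$ run of $D_t$.

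Run the construction of Section 6 with one change: a pending excursion is discarded as soon as its base lies in $\Sigma_t$. Discarding it only raises $\hat U$ or lowers $\hat D$, so Lemmas 6.1 and 6.2 remain valid.

On $\Sigma_t$ we have $U_t=+$ and $D_t=-$, except within distance $r$ of its endpoints. No insertion is made there. Consequently:

$(*)$ the sites of $\Sigma_t$ more than $2r$ from its endpoints are $+$ in $U_{t+1}$ and $-$ in $D_{t+1}$.

Let $G$ be the event that, for all $t\le4T$, the interval $\Sigma_t$ has fewer than $L/4$ sites and contains every site within $10r$ of the seam.

On $G$, both trajectories lie between $\hat D_t$ and $\hat U_t$. Near the seam this is trivial, and elsewhere it follows inductively from Lemma 6.1.

We claim that on $G$ they also agree outside $\Sigma_t$. Suppose this holds at time $t$, and that they differ at $x$ at time $t+1$. Then $x$ is within distance $r$ of $\Sigma_t$, and $U_{t+1}(x)\ne D_{t+1}(x)$. At most $3r$ sites separate $x$ from the sites described in $(*)$. The envelopes agree on each long run which can bound $\Sigma_{t+1}$, and no such run fits into this space. Hence $x\in\Sigma_{t+1}$, proving the claim.

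It remains to bound the probability that $G$ fails. We have $|\Sigma_t|\le X_t+2r$. By (1) and optional stopping, the probability that the gap ever reaches $L/8$ is $\lesssim(\ell+\Gamma)/L\lesssim Q^{-1/2}$.

Now consider the right-hand endpoint of $\Sigma_t$, up to the time when $G$ fails. It lies at an end of one of the envelopes. Let $p_t$ be the centre of that end, which is within $r$ of the endpoint.

If the end is free, does not slip and is more than $20r$ from every reset, then it still bounds $\Sigma_{t+1}$, and $p_{t+1}-p_t$ is its displacement. In every other case $(*)$ gives $p_{t+1}\ge p_t-5r$, and by Lemma 4.2(1) the expected number of such steps is $\lesssim\Gamma$. So $p_t-p_0$ is bounded below by a martingale with increments at most $4r$, less an increasing process of total mean $\lesssim\Gamma$.

By Doob's inequality, the endpoint retreats by $\ell/2$ with probability $\lesssim T/\ell^2+\Gamma/\ell\lesssim1/Q$. The left-hand endpoint is handled in the same way. ∎

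*Proof of Theorem 1.1.* For $i\in\mathbb Z$ and $j\ge0$, consider the space-time box
$$\big(iL/2+[-L/4,L/4]\big)\times\big(2jT+[2T,4T]\big).$$
Call it *good* if the events of Propositions 6.3 and 7.1 (for both colours) hold after translation by $(iL/2,2jT)$. A box is bad with probability at most $3Q^{-1/3}$. Boxes whose indices differ pairwise by at least $3$ in some coordinate are independent.

On a good box, the trajectories started from the two constant configurations at time $2jT$ agree. By monotonicity, so do $\sigma^+$ and $\sigma^-$.

Suppose that $\sigma_t^+(0)\ne\sigma^-_t(0)$. Any disagreement is caused by a disagreement at the previous time within distance $r$. Tracing these back to time $2T$, we find a self-avoiding path of at least $t/(2T)-2$ bad boxes, starting at a box containing $(0,t)$, in which consecutive boxes touch.

There are at most $C8^k$ such paths of length $k$, and each contains at least $k/25$ independent boxes. As $Q$ is large, the probability that one of them is entirely bad is at most $Ce^{-k}$. Finally $T\lesssim Q^2\eta^{-8/3}$, so $2T\le\eta^{-3}$, and the theorem follows. ∎

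## 8 Open problems

Both of our main estimates need $\lambda^2r$ to be large. In the window of Question 1.4, domains are born and walls break up at rates which are not exponentially small, so a different argument seems necessary.

We have also used the symmetry between the colours, which makes the walls unbiased. We expect ergodicity to persist when the two error probabilities differ. In that case the gap between the envelopes is no longer approximately a supermartingale, and we leave the question open.

## Appendix A: Deferred proofs

*Proof of Lemma 2.1.* The function $g(x):=f(x)/x=\int_0^1\tanh(xu)\,du$ is concave on $[0,\infty)$, with $g(0)=0$. A $\pm1$ variable of mean $\pm\lambda$ has logarithmic moment generating function $t\mapsto f(t\pm\theta)-f(\theta)$.

For part 1, put $x=h/k$ and $t=x\theta$. Then
$$\log\mathbf Ee^{tY}=\tfrac k2(1-x^2)\,\theta\,\big[g((1-x)\theta)+g((1+x)\theta)\big]-kf(\theta)\le-kx^2f(\theta).$$

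For part 2, concavity gives $g(\theta/3)\ge g(\theta)/3$, which is to say $f(\theta/3)\ge f(\theta)/9$.

For part 3, start from the all $-$ configuration and add the tallies at $0$ and $d$. Each of $2r+1+d$ sites contributes with coefficient $1$ or $2$. Take $t=2\theta/3$ in the exponential Markov inequality. Since $f$ is even, each site contributes the same factor $e^{-J}$.

For part 4, again start from all $-$, and change the law of the noisy spins. Give them mean $\tanh(\theta/3+\kappa\theta)$ on $[0,r]$, and mean $\tanh(-\theta/3+\kappa\theta)$ on the $r$ sites to either side. Each of the relevant tallies now has mean at least $c\kappa\lambda r$. By Hoeffding's inequality, they are all positive with probability at least $\frac34$.

When $\kappa=0$, the relative entropy per site is $J+\frac43\theta\tanh(\theta/3)$ in the middle and $J-\frac23\theta\tanh(\theta/3)$ at the sides. The total relative entropy is therefore $3rJ+O(\kappa n+1)$. The log-likelihood ratio has variance $O(n)$, so Chebyshev's inequality shows that the original probability is at least $c\exp(-3rJ-C\kappa n-C\sqrt n)$. ∎

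*Proof of Lemma 2.2.* Raise the mean of each of the $O(r)$ relevant noisy spins by $\kappa\lambda$. Since $\varepsilon\ge\varepsilon_0$, this has relative entropy $H\le C\kappa^2n$. Every site with $m(x)\ge-\kappa r$ now has a tally of mean at least $\kappa\lambda r$. By Hoeffding's inequality, all these tallies are positive with probability at least $\frac12$. An event of probability at least $\frac12$ under the new law has probability at least $\frac14e^{-2H}$ under the old, by the usual entropy inequality. ∎

*Proof of Lemma 5.2.* Any window which meets a small set contains an initial or a final segment of it. So the signal first increases and then decreases, weakly.

*Part 1.* Let the elements be $x_1<\dots<x_\nu$, where we may assume that $\nu\ge r+1$. The signal is positive on $[x_{r+1}-r,\ x_{\nu-r}+r]$. At most $2r+1-\nu$ sites are missing between $x_1$ and $x_\nu$, so $x_{r+1}-x_{\nu-r}\le4r+2-2\nu$. The interval therefore has at least $2\nu-2r-1$ sites, and this number is at most $r$ if the set is not viable.

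*Part 2.* The sites with $m\ge-\kappa r$ form an interval of at most $r$ sites, and after a gentle step this interval contains the new set. More than $r$ consecutive windows contain the whole of the new set. So if it is not viable, its signal is below $-\kappa r$ everywhere, and a second gentle step removes it.

*Part 3.* After the step, a site is $+$ if $m>r/100$, and is $-$ if $m<-r/100$.

Suppose first that the old set is small and the new one is not. Then two disjoint windows have signal at least $-r/100$. So the old set is an interval of $2r+1$ sites with at most $r/100$ removed. If $y_0$ is the midpoint of that interval, the new set contains every site within $r-r/50$ of $y_0$, and none farther than $r+r/100$ from it. Hence it is solid.

Suppose instead that the old set is solid, with extreme points $a<b$. The signal increases by exactly $2$ per site on $[a-r/2,a+r/2]$, and decreases by exactly $2$ per site on $[b-r/2,b+r/2]$. It is at least $r/2$ between these intervals, and at most $-r/2$ outside them. So the outcome is undetermined only on two intervals of at most $r/100+1$ sites each, and the new set is small or solid. ∎

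*Proof of Proposition 1.3.* We may assume that $\varepsilon\ge\frac14$. The sum of any $2r$ noisy spins is then zero with probability at most $C/\sqrt r$, by the standard concentration-function bound for independent non-degenerate summands. Changing the colour of one site changes its noisy spin with probability $\lambda$. Changing the sites of a window one at a time, we see that $\delta_t:=\mathbf P(\sigma^+_t(0)\ne\sigma^-_t(0))$ satisfies
$$\delta_{t+1}\le(2r+1)\,\frac{C\lambda}{\sqrt r}\,\delta_t.$$
This is a contraction when $\lambda^2r$ is small enough. ∎
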